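\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mP}{\mathcal P}
\newcommand{\cc}{\mathbf c}
\newcommand{\ee}{\mathbf e}
\newcommand{\ha}{\mathsf a}
\newcommand{\hb}{\mathsf b}
\newcommand{\wt}{\operatorname{wt}}

\title[Optimal degrees of phase polynomials]{Optimal degrees of phase polynomials for $\bigoplus_{p\in\mathcal P}\mathbb F_p$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shalom proved that on an ergodic $\bigoplus_{p\in\mP}\F_p$-system of order $<k$ which splits, every cocycle of type $<m$ is cohomologous to a phase polynomial of degree $<O_{k,m}(1)$. We find the best possible degree. It is given by a closed formula, it does not depend on $k$, and for $\F_p^\omega$-systems it grows like $p^{m/(2p-2)}$. As an application we determine the whole range of the Bergelson--Tao--Ziegler conjecture: all ergodic $\F_p^\omega$-systems of order $\le k$ are Abramov of order $\le k$ if and only if $k\le p+2$.
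\end{abstract}
\maketitle

\section{Introduction}
Throughout, $\mP$ is a countable multiset of primes and $G=\bigoplus_{p\in\mP}\F_p$. We study the degree of the phase polynomials which describe the universal characteristic factors of a $G$-system. For $G=\F_p^\omega$, Bergelson, Tao and Ziegler \cite{BTZ} showed that cocycles of finite type are cohomologous to phase polynomials. Shalom \cite{Sh} extended this to all $G$-systems which satisfy a splitting condition. Both papers obtain the expected degree when the primes are large, and an unspecified bound otherwise. Our results are the following.
\begin{itemize}
\item \textbf{The optimal degree.} We replace the unspecified bound by an explicit number which depends only on the type of the cocycle and on the primes of infinite multiplicity (Theorem \ref{main}). This number is best possible (Theorem \ref{example}).
\item \textbf{Lowering the degree without splitting.} The same bound holds for every polynomial cocycle of type $<m$ on every ergodic system of order $\le m$ (Theorem \ref{lowering}).
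\item \textbf{The Bergelson--Tao--Ziegler conjecture.} The conjecture was known to hold for $k\le p+1$ and to fail for $(p,k)=(2,5)$. For every prime $p$, we prove it for $k=p+2$ and disprove it for all $k\ge p+3$ (Theorem \ref{abramov}).
\end{itemize}

\subsection{Characteristic factors, type and phase polynomials}
We follow the terminology of \cite{Sh}, but write the circle additively as $\T=\mathbb R/\Z$. For a $G$-system $(X,\mu,T)$ we denote by $\mu^{[n]}$ the Host--Kra measure on $X^{[n]}=X^{\{0,1\}^n}$, and by $\|\cdot\|_{U^n}$ and $Z_{<n}(X)$ the associated seminorm and factor. The system is \emph{of order $<k+1$}, or \emph{of order $\le k$}, if $X=Z_{<k+1}(X)$. For $f:X\to\T$ and $\cc\in X^{[n]}$ put
\[
\partial_gf=f\circ T_g-f,\qquad d^{[n]}f(\cc)=\sum_{\omega\in\{0,1\}^n}(-1)^{n-|\omega|}f(\cc(\omega)).
\]
The function $f$ is a \emph{(phase) polynomial of degree $<n$} if $\partial_{g_1}\cdots\partial_{g_n}f=0$ for all $g_i\in G$. Equivalently, $d^{[n]}f=0$ almost everywhere. A system is \emph{Abramov of order $\le k$} if the polynomials of degree $\le k$ generate its $\sigma$-algebra.

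A \emph{cocycle} is a family of measurable functions $\rho_g:X\to\T$ with $\rho_{g+h}=\rho_g+\rho_h\circ T_g$. Two cocycles are \emph{cohomologous} if they differ by a coboundary $\partial f=(\partial_gf)_g$, where $f:X\to\T$. A cocycle is a polynomial of degree $<n$ if each $\rho_g$ is. It is \emph{of type $<m$} if $d^{[m]}\rho$ is a coboundary for the diagonal action on $X^{[m]}$.

An ergodic system of order $<k$ is a tower $U_1\times_{\rho_2}U_2\times\dots\times_{\rho_{k-1}}U_{k-1}$ of extensions by compact abelian groups, where $\rho_i$ is of type $<i$ and the partial towers are the factors $Z_{<i}(X)$. The system \emph{splits} \cite[Definition 1.24]{Sh} if each $U_i$ is the product of a torus and a totally disconnected group, and the totally disconnected component of each $\rho_i$ is invariant under the earlier tori. In particular, totally disconnected systems split. These include all ergodic $\F_p^\omega$-systems of finite order \cite[Theorem 4.8]{BTZ}.

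\begin{thm}[Shalom {\cite[Theorems 1.26 and 1.27]{Sh}}]\label{shalom}
Let $X$ be an ergodic $G$-system of order $<k$ which splits. Every cocycle of type $<m$ on $X$ is cohomologous to a polynomial of degree $<O_{k,m}(1)$. If $k,m<\min\mP$, the degree can be taken to be $<m$.
\end{thm}

For $G=\F_p^\omega$ this is due to Bergelson, Tao and Ziegler, who conjectured that every ergodic $\F_p^\omega$-system of order $\le k$ is Abramov of order $\le k$. Candela, Gonz\'alez-S\'anchez and Szegedy \cite[Theorem 1.12]{CGS} proved the conjecture for $k\le p+1$. Jamneshan, Shalom and Tao \cite{JST1} disproved it for $p=2$, $k=5$. They asked for the complete range in which it holds, and singled out the case $p=2$, $k=4$. The conjecture does become true after passing to an extension of the system, by \cite{CGS2} for $\F_p^\omega$ and by \cite{JST3} for groups of bounded exponent. Here we are interested in polynomials on the system itself.

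\subsection{Main results}
\begin{defn}[The optimal degree]\label{Cdef}
For a prime $p$ put $e_p(0)=0$ and
\[
e_p\bigl(d+r(p-1)\bigr)=dp^r\qquad(1\le d\le p-1,\ r\ge0).
\]
For $1\le m\le p$ let $C(p,m)=m$. For $m\ge p+1$ let
\[
C(p,m)=p\,e_p(j_1)+e_p(j_2),\qquad
j_1=\Bigl\lfloor\frac{m-p+1}2\Bigr\rfloor,\quad j_2=\Bigl\lceil\frac{m-p+1}2\Bigr\rceil,
\]
and let $B(p,m)=p\,e_p(j_1)+j_2$. Finally, $C(\mP,m)$ is the maximum of $m$ and of the numbers $C(p,m)$, where $p$ runs over the primes of infinite multiplicity in $\mP$.
\end{defn}

We have $e_p(j)\ge j$, with equality for $j\le p$. Hence $C(p,m)=m$ for $m\le p+2$, whereas
\begin{equation}\label{gap}
C(p,m)\ge B(p,m)\ge m+(p-1)(j_1-1)>m\qquad(m\ge p+3).
\end{equation}
In particular $C(\mP,m)$ is finite. The numbers $C(p,m)$ increase with $m$, and $C(p,m)\asymp_p p^{m/(2p-2)}$. The first values are
\[
\begin{array}{c|cccccccccc}
m&1&2&3&4&5&6&7&8&9&10\\ \hline
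C(2,m)&1&2&3&4&6&8&12&16&24&32\\
C(3,m)&1&2&3&4&5&8&9&12&15&24\\
C(5,m)&1&2&3&4&5&6&7&12&13&18
\end{array}
\]

\begin{thm}[The degree on systems which split]\label{main}
Let $m\ge1$ and let $X$ be an ergodic $G$-system of finite order which splits. Every cocycle of type $<m$ on $X$ is cohomologous to a polynomial of degree $<C(\mP,m)$.
\end{thm}

Thus the degree is $<m$ as soon as $m\le p+2$ for each prime $p$ of infinite multiplicity. Neither the order of $X$ nor the primes of finite multiplicity play any role. We use Theorem \ref{shalom} only to reach a polynomial of some degree, and then apply the next result.

\begin{thm}[Lowering the degree]\label{lowering}
Let $m\ge1$ and let $X$ be any ergodic $G$-system of order $\le m$. A cocycle of type $<m$ on $X$ which is a polynomial of some degree is cohomologous to a polynomial of degree $<C(\mP,m)$.
\end{thm}

\begin{thm}[Optimality]\label{example}
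Let $p$ be a prime and $m\ge p+1$.
\begin{enumerate}[(i)]
\item There is an ergodic $\F_p^\omega$-system of order $\le m$ with a cocycle of type $<m$ which is not cohomologous to a polynomial of degree $<C(p,m)-1$.
\item There is an ergodic $\F_p^\omega$-system of order $\le m$ which is not Abramov of order $\le B(p,m)-1$.
\end{enumerate}
\end{thm}

If $p$ has infinite multiplicity in $\mP$, then $G$ acts on these systems through its quotient $\F_p^\omega$. So whenever $C(\mP,m)$ exceeds the natural value $m$, it cannot be lowered in Theorem \ref{main} or in Theorem \ref{lowering}.

Let $A(p,k)$ be the least $D$ such that every ergodic $\F_p^\omega$-system of order $\le k$ is Abramov of order $\le D$.

\begin{thm}[The Abramov order]\label{abramov}
Let $k\ge1$.
\begin{enumerate}[(i)]
\item An ergodic $G$-system of order $\le k$ which splits, or which is Abramov of some order, is Abramov of order $\le C(\mP,k)$.
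\item For $k\ge p+1$ we have $B(p,k)\le A(p,k)\le C(p,k)$.
\item All ergodic $\F_p^\omega$-systems of order $\le k$ are Abramov of order $\le k$ if and only if $k\le p+2$.
\end{enumerate}
\end{thm}

The bounds in (ii) coincide for $k\le 3p-1$. For instance, $A(p,p+3)=2p+2$. For $k\ge 3p$ their ratio is at most $1+2/p$, and we do not determine $A(p,k)$ exactly in that range.

\subsection{The structure of the paper}
In Section \ref{red} we reduce the upper bounds to a single prime, and in Section \ref{nil} to a finite nilspace. In Section \ref{coord} we give such a nilspace integer coordinates, which can be reduced to digits by a sequence of carries. Section \ref{finite} is the heart of the proof: we remove the part of the cocycle which would make carrying expensive, and estimate the cost of what remains. Theorem \ref{example} is proved in Section \ref{ex}. Appendix \ref{app} contains the elementary facts about degrees which are used in Sections \ref{coord}--\ref{ex}.

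\section{Standard reductions}\label{red}
We need some facts of Host and Kra \cite[Sections 4 and 7]{HK}. Their proofs apply to all countable abelian groups; see also \cite[Appendix A]{BTZ} and \cite[Appendix A]{JST2}.

\begin{lem}[Order and type]\label{HKfacts}
Let $X$ be an ergodic $G$-system and $m\ge1$.
\begin{enumerate}[(i)]
\item If $X$ is Abramov of order $\le m$, it is of order $\le m$. If $X$ is of order $\le m$, so are its factors.
\item If $X$ is of order $\le m$, a cocycle $\rho$ is of type $<m$ if and only if the ergodic components of $X\times_\rho\T$ are of order $\le m$.
\item If $X$ is of order $\le m$, a cocycle on a factor of $X$ whose pullback to $X$ is of type $<m$ is itself of type $<m$.
\item A cocycle of type $<m$ on $X$ is cohomologous to the pullback of a cocycle of type $<m$ on $Z_{<m+1}(X)$.
\end{enumerate}
\end{lem}

Our upper bounds all follow from one special case.

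\begin{thm}[The case of one prime]\label{oneprime}
Theorem \ref{lowering} holds for $G=\F_p^\omega$.
\end{thm}

The deduction is a variant of the Sylow decomposition in \cite{JST2}.

\begin{proof}[Proof of Theorem \ref{lowering} assuming Theorem \ref{oneprime}]
Let $\rho$ be of type $<m$ and of degree $<D$. Let $G_p$ be the $p$-component of $G$, and let $X_p$ be the factor of sets invariant under all $G_\ell$ with $\ell\ne p$. It is an ergodic $G_p$-system of order $\le m$. The mean ergodic theorem for the groups $G_p$ shows that the factors $X_p$ are independent. So $Y=\prod_pX_p$ is a factor of $X$. By induction on $n$ we have $Y^{[n]}=\prod_pX_p^{[n]}$ as measure spaces.

For $g\in G_p$ we have $p^D\rho_g=0$ by \cite[Proposition B.1]{Sh}. If $h\in G_\ell$ and $\ell\ne p$, then $\partial_h\rho_g=\partial_g\rho_h$ is killed by both $p^D$ and $\ell^D$, so it vanishes. Thus the restriction $\rho^{(p)}$ of $\rho$ to $G_p$ is a cocycle on $X_p$, and $\rho$ is a cocycle on $Y$. Lemma \ref{HKfacts}(iii) gives $d^{[m]}\rho=\partial F$ on $Y^{[m]}$. Fixing typical values of the coordinates other than the $p$-th, we see that each $\rho^{(p)}$ is of type $<m$.

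We claim that $\rho^{(p)}$ has degree $<m$ for all but finitely many $p$. Approximate $e^{2\pi iF}$ within $\varepsilon$ in $L^1$ by a function of modulus one which depends on finitely many of the $X_p^{[m]}$. For every other prime $p$ and all $g\in G_p$,
\[
\|e^{2\pi i\rho_g}\|_{U^m}^{2^m}=\int e^{2\pi i\partial_gF}\,d\mu^{[m]}\ge1-2\varepsilon.
\]
Suppose that $\rho_g$ has degree exactly $j$, where $m\le j<D$. Then $M(g_1,\dots,g_j)=\partial_{g_1}\cdots\partial_{g_j}\rho_g$ is a non-zero multi-additive form. A proper subgroup has density at most $1/2$, so by induction on $j$ the iterated mean of $e^{2\pi iM}$ is at most $1-2^{1-j}$. Therefore
\[
\|e^{2\pi i\rho_g}\|_{U^m}\le\|e^{2\pi i\rho_g}\|_{U^j}\le(1-2^{1-j})^{1/2^j}.
\]
This is impossible when $\varepsilon$ is small in terms of $D$, which proves the claim.

For each of the remaining primes there is $f_p:X_p\to\T$ such that $\rho^{(p)}-\partial f_p$ has degree $<C(\mP,m)$. If $G_p$ is infinite, this is Theorem \ref{oneprime}. If $G_p$ is finite, then $X_p=G_p/K$ and $\rho^{(p)}$ restricts to a character of $K$. Extend this character to $G_p$ and subtract it. What remains is a cocycle for the free transitive action of $G_p/K$, hence a coboundary. The finite sum $f=\sum_pf_p$ now makes $\rho-\partial f$ a polynomial of degree $<C(\mP,m)$.
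\end{proof}

\begin{proof}[Proof of Theorem \ref{main} assuming Theorem \ref{oneprime}]
The factor $Z_{<m+1}(X)$ splits, since it is a partial tower of $X$. Apply Lemma \ref{HKfacts}(iv), and then Theorems \ref{shalom} and \ref{lowering} on this factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abramov} assuming Theorems \ref{example} and \ref{oneprime}]
Suppose first that $X$ splits. For each step $Z_{<i}(X)\times_{\rho_i}U_i$ of its tower and each character $\chi:U_i\to\T$, Theorem \ref{main} gives a polynomial of degree $\le C(\mP,i)$ of the form $(x,u)\mapsto\chi(u)-f(x)$. By induction on $i$, these polynomials generate $X$.

Now let $X$ be of order $\le k$ and let $P$ be any polynomial on $X$. The proof of Theorem \ref{lowering}, applied to $\partial P$, gives a finite sum $\sum f_p$ such that $P-\sum f_p$ has degree $\le C(\mP,k)$. Each $X_p$ splits, so it is Abramov of order $\le C(\mP,k)$. Hence $P$ is measurable with respect to the polynomials of degree $\le C(\mP,k)$. This proves (i). Part (ii) follows from (i) and Theorem \ref{example}(ii), and part (iii) from (i), (ii) and \eqref{gap}.
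\end{proof}

\section{Reduction to a finite nilspace}\label{nil}
From now on the prime $p$ is fixed. We use the nilspaces of Antol\'in Camarena and Szegedy \cite{ACS}, and write $C^n(X)$ for the set of $n$-cubes of $X$. All our nilspaces have finite step. A morphism $\pi:E\to X$ is a \emph{fibration} if, whenever the image of a corner of $E$ is completed to a cube $\cc$ of $X$, the corner has a completion above $\cc$. It is an \emph{extension of degree $j$} by an abelian group $A$ if $A$ acts freely on $E$ with quotient $X$, and the cubes above any given cube form a coset of the $A$-valued polynomials of degree $\le j$ on $\{0,1\}^n$. Extensions are fibrations. We recall the following facts about compact nilspaces from \cite[Chapter 3]{C1} and \cite[Sections 2.1, 2.2 and 2.7]{C2}.

\begin{enumerate}
\item[(N1)] The canonical factors form a tower of extensions $X_j\to X_{j-1}$ of degree $j$ by compact groups $A_j(X)$, the structure groups. The quotient of $X_j$ by a closed subgroup of $A_j(X)$ is a nilspace.
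\item[(N2)] A continuous morphism induces continuous homomorphisms of the structure groups, and is a fibration exactly when these are onto. Every compact nilspace is an inverse limit, along continuous fibrations, of nilspaces whose structure groups are Lie groups.
\item[(N3)] Each $C^n(X)$ has a Haar measure of full support. Over the map $\cc\mapsto\cc(0)$, and over the map of cube sets induced by a continuous fibration, this measure disintegrates into a weakly continuous family of probability measures whose supports are the whole fibres. In the first case, each vertex $\cc(\omega)$ with $\omega\ne0$ is Haar distributed under every member of the family.
\end{enumerate}

Following \cite[Definition 1.2]{CGS}, a nilspace $X$ is \emph{$p$-homogeneous} if the restriction of every morphism $\Z^n\to X$ to $\{0,\dots,p-1\}^n$ is a morphism $\F_p^n\to X$. Here the cubes of an abelian group are the affine ones.

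\begin{thm}[{\cite[Theorems 4.2 and 5.11]{CS}, \cite[Proposition 1.5 and Theorem 1.9]{CGS}}]\label{model}
Every ergodic $\F_p^\omega$-system of order $\le m$ has a model which is a compact $m$-step $p$-homogeneous nilspace $X$, such that $\mu^{[n]}$ is the Haar measure on $C^n(X)$ and the maps $\omega\mapsto T_{\omega_1g_1+\dots+\omega_ng_n}x$ are cubes. The structure groups of a $p$-homogeneous nilspace are killed by $p$.
\end{thm}

The next lemma rests on the well-known continuity of dual functions.

\begin{lem}[Automatic continuity]\label{cont}
Let $E$ and $X$ be models as in Theorem \ref{model}. Up to null sets, every polynomial on $E$ is continuous, and every factor map $\pi:E\to X$ is a continuous fibration.
\end{lem}
\begin{proof}
Given bounded measurable functions $f_\omega$, $\omega\ne0$, their dual function at $x$ is the mean of $\prod_{\omega\ne0}f_\omega(\cc(\omega))$ over the $n$-cubes with $\cc(0)=x$. By (N3) it is continuous when the $f_\omega$ are. Bounded approximation of the $f_\omega$ in $L^1$ gives uniform approximation of the dual function, so it is always continuous. If $P$ has degree $<n$, then $d^{[n]}P=0$ almost everywhere, and so $e^{2\pi iP}$ is almost everywhere equal to a dual function. This proves the first claim.

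In an $(m+1)$-cube of $X$, the vertex $\cc(0)$ is a continuous function of the other vertices. By the Stone--Weierstrass theorem, the dual functions therefore span a dense subspace of $C(X)$. A dual function is the iterated weak limit of the averages of $\prod_{\omega\ne0}f_\omega\circ T_{\omega_1g_1+\dots+\omega_ng_n}$, so its pullback by $\pi$ is again a dual function. Hence $\pi$ agrees almost everywhere with a continuous map. This map preserves the measures $\mu^{[n]}$, so it is a morphism.

If $\pi$ is not a fibration, then some non-trivial character $\chi:A_j(X)\to S^1$ is trivial on the image of $A_j(E)$. Take a measurable $f:X_j\to S^1$ with $f(x+a)=\chi(a)f(x)$. The Haar measure on $C^j(X_j)$ is invariant under adding $a$ at one vertex, so $\|f\|_{U^j}=0$. On the other hand, the pullback of $f$ to $E$ is a non-zero function on the $(j-1)$-step nilspace $E_{j-1}$, on which $\|\cdot\|_{U^j}$ is a norm. This is a contradiction.
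\end{proof}

\begin{thm}[The finite case]\label{finitecase}
Let $E$ be a compact $p$-homogeneous nilspace and let $\pi:E\to Y$ be a continuous fibration onto a finite nilspace. Let $m\ge1$ and $D=C(p,m)$. Let $S:E\to\T$ be such that, for $\cc\in C^{m+1}(E)$, the value $d^{[m+1]}S(\cc)$ depends only on $\pi\circ\cc$. Then there is $f:Y\to\T$ such that $d^{[D+1]}(S-f\circ\pi)=0$ on $C^{D+1}(E)$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{oneprime} assuming Theorem \ref{finitecase}]
Let $\rho$ be the given cocycle on $X$. Let $E$ be an ergodic component of $X\times_\rho\T$, with projections $\pi:E\to X$ and $S:E\to\T$. By Lemma \ref{HKfacts}(ii), $E$ is of order $\le m$. Since $\partial S=\rho\circ\pi$, the function $S$ is a polynomial. It takes finitely many values, because $\rho$ is killed by a power of $p$. By Theorem \ref{model} and Lemma \ref{cont}, we may assume that $E$ and $X$ are nilspaces, that $S$ is continuous, and that $\pi$ is a continuous fibration.

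Write $d^{[m]}\rho=\partial F$. The function $\cc\mapsto d^{[m]}S(\cc)-F(\pi\circ\cc)$ is invariant on $E^{[m]}$, so it takes the same value on the two halves of almost every $(m+1)$-cube. Thus $d^{[m+1]}S(\cc)$ is almost everywhere a function of $\pi\circ\cc$. By (N3), the mean of $e^{2\pi i\,d^{[m+1]}S}$ over the fibres is a continuous function on $C^{m+1}(X)$. It has modulus one almost everywhere, hence everywhere. So $d^{[m+1]}S$ is constant on every fibre, and it descends to a locally constant function on $C^{m+1}(X)$.

By (N2) and compactness, this function factors through a continuous fibration $\pi':X\to Y$, where the structure groups of $Y$ are Lie groups. They are killed by $p$, so $Y$ is finite. Theorem \ref{finitecase} gives $f:Y\to\T$ such that $S-f\circ\pi'\circ\pi$ is a polynomial of degree $\le C(p,m)$. Differentiating, we find that $\rho-\partial(f\circ\pi')$ has degree $<C(p,m)$.
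\end{proof}

\section{Coordinates on a finite nilspace}\label{coord}
Covering a nilspace by a free one is a standard device. See \cite[Theorems 4.1 and 6.2]{CGS3} and, in characteristic $p$, \cite[Theorem 1.7]{CGS}. Lemmas \ref{lift} and \ref{upgrade} are versions of those results. What we need in addition is the weight of each relation between the coordinates.

\subsection{Cubes in a weighted lattice}
A function $u:\{0,1\}^n\to\mathbb Q$ can be written uniquely as $\sum_Ju_J\omega_J$, where $\omega_J=\prod_{l\in J}\omega_l$. For $\tau\ge1$ define
\[
\deg_\tau u=\max_J\bigl(|J|-(p-1)\tau\,v_p(u_J)\bigr),
\]
where $v_p$ is the $p$-adic valuation. The rules for computing with these degrees are collected in Lemma \ref{calc}. We write $\langle x\rangle\in\{0,\dots,p-1\}$ for the residue of $x$ modulo $p$.

Give the coordinates of $\Z^N$ positive integer weights $w=(w_1,\dots,w_N)$, and put $\bar w_i=w_i+p-1$. A map $\cc:\{0,1\}^n\to\Z^N$ is a \emph{plain cube} if each coordinate $\cc_i$ has ordinary degree $\le w_i$. It is a \emph{$p$-cube} if $\deg_1\cc_i\le w_i$ for all $i$. Plain cubes are $p$-cubes.

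For $a\in\Z_{\ge0}^N$ let $\binom xa=\prod_i\binom{x_i}{a_i}$ and $t^a=\prod_it_i^{a_i}$, where $t_if(x)=f(x+\ee_i)-f(x)$ and $\ee_i$ is the $i$-th basis vector. Let $\cc^a$ be the plain cube of dimension $a\cdot w$ whose $i$-th coordinate is a sum of $a_i$ monomials of degree $w_i$, no variable being used twice. Then
\begin{equation}\label{std}
d^{[a\cdot w]}f(x+\cc^a)=t^af(x).
\end{equation}

\begin{lem}[Lifting]\label{lift}
Let $\pi:E\to Y$ be a continuous fibration of compact nilspaces. A map $\phi:\Z^N\to Y$ which sends plain cubes to cubes has a lift $\tilde\phi:\Z^N\to E$ with the same property.
\end{lem}
\begin{proof}
The identity $-\omega_1\cdots\omega_r=-1+\sum_{l\le r}\omega_1\cdots\omega_{l-1}(1-\omega_l)$ shows that every plain cube has the form $x+\cc^a\circ\vartheta$, where $\vartheta$ is a morphism of discrete cubes. So it suffices to treat the cubes $x+\cc^a$.

Fix $x_0$. By induction on $\sum a_i$ we choose $\tilde\phi(x_0+a)$ above $\phi(x_0+a)$ so that $\tilde\phi(x_0+\cc^a)$ is a cube. This is a corner completion. Indeed, $\cc^a$ takes the value $a$ only at its top vertex, and each face $\omega_l=0$ of $\cc^a$ has the form $\cc^{a-\ee_i}\circ\vartheta$. If $x\ge x_0$, then $x+\cc^a$ is a face of $x_0+\cc^{x-x_0+a}$, so it is sent to a cube as well. Now let all the coordinates of $x_0$ tend to $-\infty$, and take a pointwise limit along a subsequence.
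\end{proof}

Taking all the weights equal to $1$, we see that if $E$ is $p$-homogeneous then so is $Y$.

\begin{lem}\label{upgrade}
Let $Y$ be $p$-homogeneous. If $\phi:\Z^N\to Y$ sends plain cubes to cubes, then it sends $p$-cubes to cubes.
\end{lem}
\begin{proof}
The $i$-th coordinate of a $p$-cube is a finite sum $\sum_{s\ge0}p^su_s$, where $u_s$ is integer valued of ordinary degree $\le w_i+s(p-1)$. By iteration, it is therefore enough to prove the following: if a new coordinate $y$ is given the weight $\bar w_i$, then $(x,y)\mapsto\phi(x+py\ee_i)$ sends plain cubes to cubes.

Let $(\cc,y)$ be a plain cube. Write each non-constant monomial of $y$ as a product of exactly $\bar w_i$ variables, allowing repetitions, and apply the identity
\[
p\,\omega_{l_1}\cdots\omega_{l_p}=\omega_{l_1}+\dots+\omega_{l_p}-\langle\omega_{l_1}+\dots+\omega_{l_p}\rangle
\]
to the first $p$ of them. As $\omega_l=\langle\omega_l\rangle$, we obtain $\cc+py\ee_i=R(\langle\ell_1\rangle,\dots,\langle\ell_M\rangle)$. Here the $\ell_h$ are linear forms in $\omega$, and $R:\Z^M\to\Z^N$ is a polynomial map whose $l$-th coordinate has degree $\le w_l$. The map $\phi\circ R$ is a morphism on $\Z^M$, so it restricts to a morphism on $\F_p^M$. Since $(\ell_1,\dots,\ell_M)$ modulo $p$ is a cube of $\F_p^M$, the claim follows.
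\end{proof}

\subsection{Weights and carries}
The \emph{weight} of a rational polynomial $f=\sum_af_a\binom xa$ is
\[
\wt f=\max_a\bigl(a\cdot w-(p-1)v_p(f_a)\bigr).
\]
By Lemma \ref{calc}(i),(iii) and \eqref{std},
\begin{equation}\label{wt}
\wt f=\max\{\deg_1(f\circ\cc):\cc\text{ is a $p$-cube}\}.
\end{equation}
The next lemma is an analogue of the description of non-classical polynomials by Tao and Ziegler \cite{TZ}.

\begin{lem}\label{coeff}
Let $P:\Z^N\to\T$ satisfy $d^{[m+1]}P=0$ on $p$-cubes. Then $P$ is a finite sum $\sum_aP_a\binom xa$ with $P_a\in\T$, and $p^sP_a=0$ whenever $a\ne0$, $s\ge0$ and $a\cdot w+s(p-1)>m$.
\end{lem}
\begin{proof}
By \eqref{std}, $t^aP=0$ when $a\cdot w>m$. This gives the expansion, with $P_a=t^aP(0)$. We prove that $p^st^aP=0$ in the stated range by downward induction on $\sum a_i$. Choose $l$ with $a_l\ge1$. Add to $x+\cc^{a-\ee_l}$ the vector $p^s\ee_l$ multiplied by $w_l+s(p-1)$ new variables. The result is a $p$-cube of dimension $>m$, and so
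\[
0=\bigl((1+t_l)^{p^s}-1\bigr)t^{a-\ee_l}P=p^st^aP+\sum_{b\ge2}\binom{p^s}bt^{a+(b-1)\ee_l}P.
\]
The terms with $b\ge2$ vanish by \eqref{binom} and the induction hypothesis.
\end{proof}

\begin{defn}[Carry maps]
A \emph{carry map at $i$} is a bijection of $\Z^N$ of the form
\[
\lambda(x)=x+p\ee_i+\sum_{l>i}P_l(x_1,\dots,x_{l-1})\ee_l,
\]
where $P_l$ is an integer combination of the $\binom xa$ with $a\cdot w\le w_l-\bar w_i$. We write $\partial_\lambda f=f\circ\lambda-f$.
\end{defn}
The operator $\partial_\lambda$ lowers the ordinary weighted degree of a polynomial $f$. So for $\kappa\in\Z$ we have the finite expansion
\begin{equation}\label{newton}
f(\lambda^\kappa x)=\sum_{b\ge0}\binom\kappa b\partial_\lambda^bf(x).
\end{equation}

\begin{lem}\label{carry}
Let $\lambda$ be a carry map at $i$. Then $\wt(\partial_\lambda f)\le\wt f-\bar w_i$ for every rational polynomial $f$. If $\kappa$ is given the weight $\bar w_i$, then $(x,\kappa)\mapsto\lambda^\kappa x$ sends $p$-cubes to $p$-cubes.
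\end{lem}
\begin{proof}
The $l$-th coordinate of $\lambda(x)-x$ has weight $\le w_l-\bar w_i$. For $l=i$ this says that $\wt p=-(p-1)$. Let $\cc$ be a $p$-cube and let $\eta$ be the product of $\bar w_i$ new variables. By \eqref{wt}, $\cc'=\cc+\eta(\lambda\circ\cc-\cc)$ is a $p$-cube. Since $f\circ\cc'=f\circ\cc+\eta\cdot(\partial_\lambda f)\circ\cc$, the first claim follows from \eqref{wt}. By \eqref{newton}, the $l$-th coordinate of $\lambda^\kappa x$ then has weight $\le w_l$ in $(x,\kappa)$, which gives the second claim.
\end{proof}

\begin{prop}[Coordinates]\label{coords}
Let $Y$ be a finite $p$-homogeneous nilspace. There are weights $w_1\le\dots\le w_N$, a map $\phi:\Z^N\to Y$, and a carry map $\lambda_i$ at each $i$, such that:
\begin{enumerate}[(i)]
\item the cubes of $Y$ are exactly the images of the $p$-cubes;
\item $\phi$ maps $\{0,\dots,p-1\}^N$ bijectively onto $Y$;
\item $\phi\circ\lambda_i=\phi$ for all $i$.
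\end{enumerate}
\end{prop}
\begin{proof}
We induct on $|Y|$, taking $N=0$ for a point. Let $w_N$ be the index of the last non-trivial structure group of $Y$, and let $Y'$ be the quotient of $Y$ by a subgroup of order $p$ of that group. Then $Y\to Y'$ is an extension of degree $w_N$ by $\F_p$, and $Y'$ is $p$-homogeneous. Let $\phi'$ and $\lambda_1',\dots,\lambda_{N-1}'$ be the data for $Y'$; by construction their weights are at most $w_N$. By Lemmas \ref{lift} and \ref{upgrade}, $\phi'$ has a lift $\sigma:\Z^{N-1}\to Y$ which sends $p$-cubes to cubes. Put $\phi(x,x_N)=\sigma(x)+x_N$, where $x_N$ acts modulo $p$. Properties (i) and (ii) follow from the definition of an extension.

For $i<N$, the difference $P(x,\kappa)=\sigma(x)-\sigma((\lambda_i')^\kappa x)$ is a well-defined element of $\F_p$, which we embed in $\T$. By Lemma \ref{carry}, $d^{[w_N+1]}P=0$ on $p$-cubes. Since $P(x,0)=0$, Lemma \ref{coeff} shows that $P(x,1)$ is an $\F_p$-combination of the $\binom xa$ with $a\cdot w+\bar w_i\le w_N$. Lift its coefficients to integers, call the result $P_i$, and set $\lambda_i(x,x_N)=(\lambda_i'x,x_N+P_i(x))$. Let $\lambda_N$ be the translation by $p\ee_N$. These are carry maps and they satisfy (iii).
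\end{proof}

\section{Proof of Theorem \ref{finitecase}}\label{finite}
Take $\phi$ and $\lambda_1,\dots,\lambda_N$ from Proposition \ref{coords}. By Lemmas \ref{lift} and \ref{upgrade}, $\phi$ has a lift $\tilde\phi:\Z^N\to E$ which sends $p$-cubes to cubes. Put $F=S\circ\tilde\phi$. For every $n\ge m+1$, the value of $d^{[n]}S$ on a cube depends only on the image of the cube in $Y$. Every cube of $Y$ comes from a $p$-cube. So it is enough to find $f:Y\to\T$ such that
\begin{equation}\label{goal}
d^{[D+1]}(F-f\circ\phi)=0\quad\text{on $p$-cubes}.
\end{equation}

\subsection{Subtracting a polynomial of degree $m$}
By Lemma \ref{carry} and the hypothesis on $S$, Lemma \ref{coeff} applies to the function $(x,\kappa)\mapsto F(\lambda_i^\kappa x)-F(x)$. Setting $\kappa=1$, we see that $\partial_{\lambda_i}F$ is a finite combination of the $\binom xa$. Each non-zero coefficient has order $p^{s+1}$ for some $s\ge0$ with $a\cdot w+\bar w_i+s(p-1)\le m$. Put $M=m+p-1$. Lifting the coefficients to $\Z[1/p]$ gives polynomials $\Phi_i$ with
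\[
\partial_{\lambda_i}F=\Phi_i\pmod 1,\qquad\wt\Phi_i\le M-\bar w_i.
\]
All the polynomials below take values in $\Z[1/p]$.

For a polynomial $\Phi$ write $\Phi|_i=\Phi(x_1,\dots,x_{i-1},0,\dots,0)$. This operation does not increase the weight. For $i=N,N-1,\dots,1$ define
\[
Q_i=\frac1p\Bigl(\Phi_i-\sum_{l>i}\partial_{\lambda_i}(x_lQ_l)\Bigr)\Big|_i .
\]
By Lemma \ref{carry} and downward induction, $\wt Q_i\le M-w_i$. Hence $Q=\sum_ix_iQ_i$ has weight $\le M$. The terms $x_lQ_l$ with $l<i$ are invariant under $\lambda_i$, and $\partial_{\lambda_i}(x_iQ_i)=pQ_i$. So the polynomials $\Psi_i=\Phi_i-\partial_{\lambda_i}Q$ satisfy
\begin{equation}\label{Psi}
\partial_{\lambda_i}(F-Q)=\Psi_i\pmod1,\qquad\wt\Psi_i\le M-\bar w_i,\qquad\Psi_i|_i=0.
\end{equation}
The last property says that every monomial of $\Psi_i$ involves some $x_l$ with $l\ge i$. In particular, $\Psi_i$ vanishes modulo $1$ when $w_i+\bar w_i>m$.

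\subsection{Reducing the coordinates to digits}
For $x\in\Z^N$ define
\[
x^{(0)}=x,\qquad\kappa_i=-\bigl\lfloor x_i^{(i-1)}/p\bigr\rfloor,\qquad x^{(i)}=\lambda_i^{\kappa_i}x^{(i-1)}.
\]
The first $i$ coordinates of $x^{(i)}$ lie in $\{0,\dots,p-1\}$, and $\phi(x^{(i)})=\phi(x)$. Thus $x^{(N)}$ depends only on $\phi(x)$, and we may define $f(\phi(x))=(F-Q)(x^{(N)})$. Telescoping and using \eqref{Psi}, we obtain
\begin{equation}\label{tele}
F(x)-f(\phi(x))=Q(x)-\sum_{i=1}^N\sum_{b\ge1}\binom{\kappa_i}b\bigl(\partial_{\lambda_i}^{b-1}\Psi_i\bigr)(x^{(i-1)})\pmod1.
\end{equation}

Now let $x$ run over a $p$-cube of dimension $D+1$, so that $\kappa_i$ and the coordinates of $x^{(i)}$ become integer-valued functions on $\{0,1\}^{D+1}$. We measure them with a truncation of $e_p$. For $j\ge1$ define $\psi_j$ by
\begin{equation}\label{psi}
\begin{aligned}
\psi_j(a)&=e_p(a)&&(0\le a\le j+p-1),\\
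\psi_j(a+p-1)&=\psi_j(a)+(p-1)e_p(j)&&(a\ge j).
\end{aligned}
\end{equation}
Both lines give $\psi_j(j+p-1)=p\,e_p(j)$. By Lemma \ref{num}, $\psi_j$ is increasing and superadditive.

\begin{lem}[The cost of carrying]\label{cost}
Let $1\le i\le N$, $j=w_i$ and $\tau=e_p(j)$. Then for all $l$, $a$ and $b$,
\begin{gather}
\deg_\tau x_l^{(i-1)}\le\psi_j(w_l),\label{cost1}\\
\deg_\tau\left(\binom{\kappa_i}b\binom{x^{(i-1)}}a\right)\le b\,\psi_j(\bar w_i)+\psi_j(a\cdot w).\label{cost2}
\end{gather}
\end{lem}
\begin{proof}
We first show that \eqref{cost1} implies \eqref{cost2}. As $\psi_j(w_i)=\tau$, Lemma \ref{calc}(iv) gives $\deg_\tau\kappa_i\le p\tau=\psi_j(\bar w_i)$. If $l\ge i$ then $\psi_j(w_l)\ge\tau$, and if $l<i$ then $x_l^{(i-1)}$ takes values in $\{0,\dots,p-1\}$. So Lemma \ref{calc}(iii) applies to every factor in \eqref{cost2}, and superadditivity gives the bound.

We prove \eqref{cost1} by induction on $i$. For $i=1$ we have $\deg_\tau x_l\le\deg_1x_l\le w_l\le\psi_j(w_l)$. Assume the bound for $i$. The coordinates with $l<i$ do not change when we pass to $x^{(i)}$. For $l\ge i$, equation \eqref{newton} and Lemma \ref{carry} express $x_l^{(i)}$ as a sum of terms $\theta\binom{\kappa_i}b\binom{x^{(i-1)}}a$. Here $\theta$ is a non-zero integer, and with $s=v_p(\theta)$ we have $b\bar w_i+a\cdot w\le w_l+s(p-1)$. By \eqref{cost2}, such a term has $\deg_\tau$ at most
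\[
\psi_j\bigl(w_l+s(p-1)\bigr)-s(p-1)\tau=\psi_j(w_l),
\]
where we used \eqref{psi} and $w_l\ge j$. So $\deg_\tau x_l^{(i)}\le\psi_j(w_l)$ for all $l$. When $j$ is replaced by $w_{i+1}\ge j$, the left side does not increase, by Lemma \ref{calc}(ii), and the right side does not decrease, by Lemma \ref{num}(i).
\end{proof}

\subsection{Concluding the proof}
We show that in each term on the right of \eqref{tele}, the coefficient of $\omega_1\cdots\omega_{D+1}$ is an integer. For $Q$ this follows from \eqref{wt} and Lemma \ref{calc}(v), since $\wt Q\le D+p-1$.

Fix $i$, and let $j=w_i$ and $\tau=e_p(j)$. The corresponding part of \eqref{tele} is a sum of terms
\[
u=\theta\binom{\kappa_i}b\binom{x^{(i-1)}}a,\qquad b\ge1,\quad\theta\in\Z[1/p].
\]
Terms with $\theta\in\Z$ can be ignored, so let $v_p(\theta)=-s-1$ with $s\ge0$. Put $y=(b-1)\bar w_i+a\cdot w$. Since $\partial_{\lambda_i}^{b-1}\Psi_i$ has weight $\le M-b\bar w_i$, we have
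\[
y+s(p-1)\le m-p+1-j.
\]
Moreover $y\ge j$. This is clear if $b\ge2$, and for $b=1$ it follows from $\Psi_i|_i=0$. In particular $j\le(m-p+1)/2$. By \eqref{cost2}, \eqref{psi} and Lemma \ref{num},
\begin{align*}
\deg_\tau u-(p-1)\tau&\le\psi_j(\bar w_i)+\psi_j(y)+s(p-1)\tau\\
&=p\,e_p(j)+\psi_j\bigl(y+s(p-1)\bigr)\\
&\le p\,e_p(j)+\psi_j(m-p+1-j)\le D.
\end{align*}
Lemma \ref{calc}(v) shows that the top coefficient of $u$ is an integer. This proves \eqref{goal}, and with it Theorems \ref{finitecase}, \ref{oneprime}, \ref{lowering} and \ref{main}.\qed

\section{Systems on which the degree is attained}\label{ex}
We now prove Theorem \ref{example}. The construction is built around the function $\lfloor x/q\rfloor y/q$, where $q$ is a power of $p$. For $q=2$ this is the function which underlies the example of Jamneshan, Shalom and Tao \cite{JST1}. We realize it by a finite Heisenberg group.

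Let $j_1,j_2$ be as in Definition \ref{Cdef}. Write $j_i=d_i+(r-1)(p-1)$ for $i=1,2$, where $r\ge1$, $1\le d_1\le p-1$ and $d_2\in\{d_1,d_1+1\}$. With $q=p^r$ we have
\begin{gather*}
m=d_1+d_2+(2r-1)(p-1),\\
C(p,m)=qd_1+(q/p)d_2,\qquad B(p,m)=qd_1+j_2.
\end{gather*}

\subsection{The underlying group and the action}
Let $H=(\Z/q^2\Z)^3$ with the product
\[
(x,y,s)(x',y',s')=(x+x',\,y+y',\,s+s'-yx').
\]
It is generated by $\ha=(1,0,0)$ and $\hb=(0,1,0)$, and $\ha^x\hb^y=(x,y,0)$. Let $\Lambda$ be the subgroup generated by $\ha^q$ and $\hb^q$. Since
\begin{equation}\label{Lambda}
(x,y,s)\ha^q=(x+q,y,s-qy),\qquad(x,y,s)\hb^q=(x,y+q,s),
\end{equation}
the function
\[
S(x,y,s)=\frac s{q^2}+\frac{\lfloor x/q\rfloor\,y}q\in\T
\]
is well defined on $H/\Lambda$.

Let $Z=\prod_{i\ge1}(\F_p^{d_1}\times\F_p^{d_2})$, and let $G\cong\F_p^\omega$ be the corresponding direct sum. Denote the $i$-th block of $z\in Z$ by $(z_i,z_i')$, and put
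\[
\alpha_i=\prod_{l=1}^{d_1}\langle z_{i,l}\rangle,\qquad\beta_i=\prod_{l=1}^{d_2}\langle z'_{i,l}\rangle,\qquad W_i(z)=\ha^{\alpha_1}\hb^{\beta_1}\cdots\ha^{\alpha_i}\hb^{\beta_i}.
\]
For $g\in G$ supported on the first $i$ blocks define
\[
T_g(z,h)=\bigl(z+g,\ W_i(z+g)W_i(z)^{-1}h\bigr).
\]
This does not depend on $i$. It defines an action of $G$ on $\tilde E=Z\times H$ which preserves the Haar measure and commutes with the right translations $V_{h'}P(z,h)=P(z,hh')$.

\begin{lem}[Vertical derivatives]\label{vert}
If $P$ is a polynomial of degree $\le D$ on $\tilde E$, then $(V_\ha-1)P$ has degree $\le D-d_1$ and $(V_\hb-1)P$ has degree $\le D-d_2$. Here a polynomial of negative degree is zero.
\end{lem}
\begin{proof}
We treat $\ha$; the proof for $\hb$ is the same. Since $V_\ha$ commutes with the action, it suffices to show that $V_\ha P=P$ when $P$ has degree $<d_1$. Let $\Omega_i$ be the set of $(z,h)$ such that the $(i+1)$-th block of $z$ is zero and $h=W_i(z)$. Let $g_1,\dots,g_{d_1}$ be the standard basis of the factor $\F_p^{d_1}$ of that block. On $\Omega_i$, the transformation $T_{\omega_1g_1+\dots+\omega_{d_1}g_{d_1}}$ replaces $h$ by $h\ha^{\omega_1\cdots\omega_{d_1}}$. So if $P'$ depends only on $h$ and on the first $i$ blocks, then
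\[
\partial_{g_1}\cdots\partial_{g_{d_1}}P'=(V_\ha-1)P'\quad\text{on }\Omega_i.
\]
Writing $\|\cdot\|$ for the distance to $0$ in $\T$, we deduce that
\[
\int_{\Omega_i}\|V_\ha P-P\|\le(2^{d_1}+2)\int\|P-P'\|.
\]
The sequence $W_i$ is a random walk on $H$ whose steps take each of the values $1,\ha,\hb$ with positive probability. It therefore equidistributes, and $1_{\Omega_i}$ converges weakly to the constant $p^{-d_1-d_2}/|H|$. Let $i\to\infty$, and then let $P'$ tend to $P$ in measure.
\end{proof}

By the lemma, an invariant function $\tilde E\to\T$ does not depend on $h$, so it is constant. Thus $\tilde E$ is ergodic. Next, note that
\[
W_i=\Bigl(\sum_{l\le i}\alpha_l,\ \sum_{l\le i}\beta_l,\ -\sum_{l<l'\le i}\beta_l\alpha_{l'}\Bigr).
\]
By Lemma \ref{calc}(i),(iv), along any map $\omega\mapsto T_{\omega_1g_1+\dots+\omega_ng_n}(z,h)$ the coordinates $x,y,s$ are the reductions of integer-valued functions with $\deg_1\le d_1+d_2$. By Lemma \ref{calc}(v), the functions $x/q^2$, $y/q^2$ and $s/q^2$ are polynomials of degree $\le m$. Together with the characters of $Z$ they generate $\tilde E$. So $\tilde E$ is of order $\le m$, and the same holds for its factors
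\[
E=Z\times H/\Lambda\qquad\text{and}\qquad X=Z\times(\Z/q\Z)^2,
\]
where $X$ retains $z$ and the coordinates $x,y$ modulo $q$.

The functions $\partial_gS$ are invariant under $\Lambda$ and under the elements $(0,0,s)$. Hence $\partial S$ is the pullback of a cocycle $\rho$ on $X$. By Lemma \ref{HKfacts}(iii), $\rho$ is of type $<m$.

\subsection{Operators which annihilate polynomials}
Let $u$ and $v$ be the shifts $x\mapsto x+1$ and $y\mapsto y+1$, acting on functions on $\Z^2$. For $n\ge1$, let $I_n\subset\Z[u,v]$ be the ideal generated by the elements
\[
p^s(u-1)^i(v-1)^l,\qquad(i,l)\ne(0,0),\quad s(p-1)+id_1+ld_2\ge n.
\]
Then $I_nI_{n'}\subset I_{n+n'}$, and \eqref{binom} gives
\begin{equation}\label{powers}
u^{p^s}-1\in I_{d_1+s(p-1)},\qquad v^{p^s}-1\in I_{d_2+s(p-1)}.
\end{equation}

\begin{lem}\label{kill}
Let $P$ be a polynomial of degree $<n$ on $\tilde E$. For almost every $z$, the function $P_z(x,y)=P(z,\ha^x\hb^y)$ is annihilated by $I_n$.
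\end{lem}
\begin{proof}
Expanding $(1+\partial_g)^p=1$ gives $p\partial_g(1+\partial_gR(\partial_g))=-\partial_g^p$ for an integer polynomial $R$. The operator in brackets is invertible on the polynomials of any given degree. So multiplication by $p$ lowers the degree of a polynomial by at least $p-1$, or makes it constant. Now apply Lemma \ref{vert} to the identity
\[
p^s(u-1)^i(v-1)^lP_z(x,y)=V_\ha^x(V_\ha-1)^iV_\hb^y(V_\hb-1)^l(p^sP)(z,1).\qedhere
\]
\end{proof}

We shall use a product with one factor for each point of the projective line over $\Z/q\Z$:
\[
\xi=\prod_{i=0}^{q-1}(uv^i-1)\prod_{i=0}^{q/p-1}(u^{pi}v-1).
\]
This choice was suggested by the known relations in the augmentation quotients of finite abelian $p$-groups; see Hales \cite{Ha} and Bak and Tang \cite{BT}. The first $q$ factors lie in $I_{d_1}$. The others lie in $I_{d_2}$, by \eqref{powers} and because $d_2\le d_1+p-1$. Hence $\xi\in I_{C(p,m)}$.

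\begin{lem}\label{xi}
If $F:\Z^2\to\T$ satisfies $(u^q-1)F=y/q$ and $(v^q-1)F=0$, then $\xi F(0,0)=\pm1/p$.
\end{lem}
\begin{proof}
If $u$ and $v$ are $q$-th roots of unity, then either $u$ is a power of $v$ or $v$ is a power of $u^p$. So $\xi$ vanishes at all such pairs, and
\[
\xi=\xi_1\cdot(u^q-1)+\xi_2\cdot(v^q-1)
\]
with $\xi_1,\xi_2\in\Z[u,v]$. Put $\gamma(v)=\xi_1(1,v)$. Then $\xi F(0,0)=\gamma'(1)/q$. Differentiating the displayed identity in $u$ at $u=1$ gives
\[
q\gamma(v)\equiv(v-1)^{q/p}\prod_{i=1}^{q-1}(v^i-1)\pmod{v^q-1}.
\]
Thus $\gamma(\zeta)=(-1)^{q-1}(\zeta-1)^{q/p}$ for every primitive $q$-th root of unity $\zeta$, and $\gamma$ vanishes at the other $q$-th roots of unity. Write $(v-1)^{q/p}=v^{q/p}-1+pR(v)$, where $R\in\Z[v]$ and $R(1)=0$, and let
\[
\gamma_0(v)=v^{q/p}-1+R(v)\Bigl(p-\sum_{i=0}^{p-1}v^{iq/p}\Bigr).
\]
Then $\gamma$ and $(-1)^{q-1}\gamma_0$ agree at all the $q$-th roots of unity, so they are congruent modulo $v^q-1$. Consequently $\gamma'(1)\equiv\pm\gamma_0'(1)=\pm q/p\pmod q$.
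\end{proof}

\subsection{A cocycle of maximal degree}
\begin{proof}[Proof of Theorem \ref{example}(i)]
Suppose that $\rho-\partial f$ has degree $<C(p,m)-1$ for some $f:X\to\T$. Then $P=S-f$ is a polynomial of degree $<C(p,m)$ on $\tilde E$. By Lemma \ref{kill}, $\xi P_z=0$ for almost every $z$. However,
\[
P_z(x,y)=\lfloor x/q\rfloor y/q-f(z,x,y),
\]
and $f$ is $q$-periodic in $x$ and in $y$. This contradicts Lemma \ref{xi}.
\end{proof}

\subsection{A system that is not Abramov of its own order}
\begin{proof}[Proof of Theorem \ref{example}(ii)]
Let $J=(u-1,v-1)$. If $\zeta$ is a primitive $q$-th root of unity, then $p$ is a multiple of $(\zeta-1)^{q-q/p}$ in $\Z[\zeta]$. So $p\in J^{q-q/p}$ modulo the cyclotomic polynomial $(v^q-1)/(v^{q/p}-1)$. In the expansion $u^q-1=\sum_{i\ge1}\binom qi(u-1)^i$, the coefficient is divisible by $p$ when $i<q$, and by $p^2$ when $i<q/p$. As $2(q-q/p)\ge q$, we get $u^q-1\in J^q$ modulo the cyclotomic polynomial. Now $J\subset I_{d_1}$, and $v^{q/p}-1\in I_{j_2}$ by \eqref{powers}. Therefore
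\[
(u^q-1)(v^{q/p}-1)\in I_{B(p,m)}+(v^q-1).
\]
Let $P$ be a polynomial of degree $<B(p,m)$ on $E$. Then $(v^q-1)P_z=0$, so by Lemma \ref{kill} and \eqref{Lambda}, for almost every $z$,
\begin{align*}
0&=(u^q-1)(v^{q/p}-1)P_z(0,0)\\
&=P\bigl(z,(0,q/p,q^2/p)\bigr)-P\bigl(z,(0,q/p,0)\bigr).
\end{align*}
The values of $S$ at these two elements of $H$ differ by $1/p$, so they are distinct points of the finite set $H/\Lambda$. No polynomial of degree $<B(p,m)$ separates them, and hence these polynomials do not generate $E$.
\end{proof}

\appendix
\section{Some results about degrees}\label{app}
For integers $c$ and $b\ge1$, the identity $b\binom cb=c\binom{c-1}{b-1}$ and the inequality $p^s\ge1+s(p-1)$ give
\begin{equation}\label{binom}
v_p\binom cb\ge v_p(c)-v_p(b)\ge v_p(c)-\frac{b-1}{p-1}.
\end{equation}

\begin{lem}[Degrees on the discrete cube]\label{calc}
Let $u,u':\{0,1\}^n\to\mathbb Q$ and $\tau\ge1$.
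\begin{enumerate}[(i)]
\item We have $\deg_\tau(u+u')\le\max(\deg_\tau u,\deg_\tau u')$ and $\deg_\tau(uu')\le\deg_\tau u+\deg_\tau u'$. Multiplication by $\theta\in\mathbb Q$ lowers $\deg_\tau$ by $(p-1)\tau v_p(\theta)$.
\item If $u$ is integer valued, then $\deg_\tau u$ is non-increasing in $\tau$.
\item Let $u$ be integer valued, $a\ge0$ and $\deg_\tau u\le a$. If $a\ge\tau$, or if $u$ takes values in $\{0,\dots,p-1\}$, then $\deg_\tau\binom ub\le ab$ for all $b\ge0$.
\item If $u$ is integer valued and $\deg_\tau u\le\tau$, then $\deg_\tau\langle u\rangle\le\tau$ and $\deg_\tau\lfloor u/p\rfloor\le p\tau$.
\item If $u$ takes values in $\Z[1/p]$ and $\deg_\tau u\le D+(p-1)\tau$, then $u_J\in\Z$ whenever $|J|>D$.
\end{enumerate}
\end{lem}
\begin{proof}
The coefficients $u_J$ are integer combinations of the values of $u$, and $\omega_J\omega_{J'}=\omega_{J\cup J'}$. This gives (i), (ii) and (v).

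For (iii), suppose first that $a\ge\tau$. By Vandermonde's identity and (i), we may assume that $u=c\,\omega_J$ and $b\ge1$. Then $\binom ub=\binom cb\omega_J$, and \eqref{binom} bounds its $\deg_\tau$ by $a+\tau(b-1)\le ab$. If $u$ takes values in $\{0,\dots,p-1\}$, then $\binom ub=0$ for $b\ge p$. For $b<p$ it is a polynomial of degree $b$ in $u$ with $p$-integral coefficients, and (i) applies.

For (iv), write $\langle x\rangle=\sum_{b\ge1}c_b\binom xb$ for integers $x\ge0$. Then $c_1=1$, and $c_b=0$ for $2\le b\le p-1$. Periodicity gives $c_{b+p}=-\sum_{i=1}^{p-1}\binom pic_{b+i}$ for $b\ge0$, so $v_p(c_b)\ge(b-1)/(p-1)$ by induction. Adding a constant multiple of $p$, we may assume that $u\ge0$. By (iii), each term $c_b\binom ub$ has $\deg_\tau\le b\tau-(b-1)\tau=\tau$. Finally, $\lfloor u/p\rfloor=(u-\langle u\rangle)/p$.
\end{proof}

\begin{lem}[The functions $\psi_j$]\label{num}
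Let $j\ge1$ and let $\psi_j$ be as in \eqref{psi}.
\begin{enumerate}[(i)]
\item The function $\psi_j$ is increasing, $a\le\psi_j(a)\le\psi_{j+1}(a)$, and $\psi_j(a+b)\ge\psi_j(a)+\psi_j(b)$.
\item If $j\le(m-p+1)/2$, then $p\,e_p(j)+\psi_j(m-p+1-j)\le C(p,m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\delta(a)=e_p(a+1)-e_p(a)$. Then $\delta(a)=1$ for $0\le a\le p-1$, and $\delta(a+p-1)=p\,\delta(a)$ for $a\ge1$. In particular $\delta$ is non-decreasing. The increments of $\psi_j$ are $\delta(0),\dots,\delta(j-1)$, followed by periodic repetitions of the block $\delta(j),\dots,\delta(j+p-2)$. Passing from $j$ to $j+1$ replaces the first entry of every block but the first by the larger number $\delta(j+p-1)$. This gives the first two claims of (i).

For superadditivity, fix $b$ and put $w(a)=\psi_j(a+b)-\psi_j(a)$. If $a<j$, then the increment at $a$ is at most every later increment, so $w(a+1)\ge w(a)$. If $a\ge j$, then $w(a)\ge w(j)$, because the periodic block is arranged in non-decreasing order. Hence $w(a)\ge w(0)=\psi_j(b)$ for all $a$.

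For (ii), denote the left side by $L(j)$. Every increment of $\psi_j$ is at most $p\,\delta(j)$, and $\psi_{j+1}\ge\psi_j$. So for $j<j_1$ we have $L(j+1)-L(j)\ge p\,\delta(j)-p\,\delta(j)=0$. Since $j_2\le j_1+p-1$, we conclude that $L(j)\le L(j_1)=p\,e_p(j_1)+e_p(j_2)=C(p,m)$.
\end{proof}

\end{document}
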